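\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defins}[theorem]{Definitions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Eb}{\overline{\mathbf E}}
\newcommand{\OP}{O_{\mathbf P}}
\newcommand{\oP}{o_{\mathbf P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\nw}[1]{\|#1\|_\omega}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
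\newcommand{\cA}{\mathcal A}
\newcommand{\Kurt}{\mathsf K}

\title[Very sparse matrix completion below Kesten--Stigum]{Very sparse matrix completion below the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a symmetric $n\times n$ matrix whose entries are revealed independently with probability $d/n$, with $d$ fixed, and let $A$ be the rescaled matrix of revealed entries. Bordenave, Coste and Nadakuditi proved that an eigenvalue of $P$ appears in the spectrum of $A$ if it exceeds both a Kesten--Stigum threshold, given by the second moments of the entries, and a threshold given by the largest entry.

We remove the second condition and lower the first: the second moment can be replaced by the moment of any order $p\in(1,2]$. Above the new threshold, the spectrum of $A$ consists asymptotically of the eigenvalues of $P$ and of finitely many points created by short cycles, which can be pruned. The eigenvalues are recovered at rate $n^{1/p-1}$, and the clipped eigenvectors are correlated with those of $P$. When the optimal exponent is smaller than $2$, we prove under a regularity assumption that the new threshold is the exact edge of the bulk. In rank one, the critical degree is the exponential of an entropy rather than a kurtosis: for a Gaussian eigenvector it is $2.074\ldots$ instead of $3$.
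\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and overview}
Fix $d>0$. For each $n$, let $P$ be a deterministic real symmetric $n\times n$ matrix, and let $M$ have $n^2$ independent Bernoulli entries with parameter $d/n$. We observe the non-symmetric matrix
\[
A=a\odot M,\qquad a=(n/d)P,
\]
where $\odot$ is the entrywise product. Which eigenvalues and eigenvectors of $P=\EE A$ can be read from $A$?

Let $Q_{xy}=nP_{xy}^2$, $\rho=\|Q\|$ and $L=n\max|P_{xy}|$. For incoherent $P$ of low stable rank, the main theorem of Bordenave, Coste and Nadakuditi \cite[Theorem 2.3]{BCN} states that the eigenvalues of $P$ with modulus above
\begin{equation}\label{eq:old}
\max\big(\sqrt{\rho/d},\,L/d\big)
\end{equation}
give outliers of $A$ with correlated eigenvectors, and that there are no other outliers. In the last section of \cite{BCN}, the Kesten--Stigum term $\sqrt{\rho/d}$ is regarded as an intrinsic limit and the term $L/d$ as largely technical. The latter diverges in the basic example of a Gaussian eigenvector.

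\subsection{Informal statement of the main result}
For $0<p\le2$, let $\theta_p$ be the $p$-th root of the norm of the matrix $(\EE|A_{xy}|^p)_{x,y}$. Thus $\theta_2=\sqrt{\rho/d}$. We prove the following.
\begin{enumerate}[(i)]
\item Every eigenvalue of $P$ with modulus above $\inf_{1<p\le2}\theta_p$ gives an outlier of $A$, whatever the value of $L$.
\item All other outliers are roots of the weights of a few short cycles. Deleting these cycles removes them.
\item The eigenvector overlaps found in \cite{BCN} hold down to $\theta_2$. Below $\theta_2$ the Euclidean overlap may vanish, but it is positive once the largest entries of the eigenvector are clipped.
\item If $p\mapsto\theta_p$ has a smooth strict minimum $\theta_\star$ inside $(0,2)$, the bulk of the spectrum ends exactly at $\theta_\star$.
\item If $P$ has rank one and its eigenvector is sampled from a variable $B$ with $\EE B^2=1$, the outlier appears exactly at $d=\exp\EE[B^2\log B^2]$. The Kesten--Stigum value is $\EE B^4$.
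\end{enumerate}
Our statements are asymptotic, with $d$ fixed. We do not reproduce the finite-$n$ probability bounds of \cite{BCN}.

\subsection{Roadmap of the paper}
The results are stated in Sections \ref{sec:results} and \ref{sec:rankone}, and compared with the literature in Section \ref{sec:related}. The proofs rest on the tightness of $\det(1-zA)$ and of the adjugate of $1-zA$ for $|z|<1/\theta_p$. A direct $L^p$ estimate loses a constant factor at each degree in $z$ (Section \ref{sec:det}), so it gives the wrong radius. We therefore reveal $M$ in a bounded number of rounds, each so thin that the loss is harmless. After each round, the Schwarz lemma upgrades tightness to a bound computed on a tree (Section \ref{sec:trees}), so the losses do not accumulate. This is done in Section \ref{sec:tight}. The three theorems are deduced in Sections \ref{sec:pf1}--\ref{sec:pf3}.

\subsection{Notation and convention}
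Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to one. We write $X=\OP(u_n)$ if $X/u_n$ is tight, and $X=\oP(1)$ if $X\to0$ in probability. The $\ell^p$ norm is $|v|_p$, the operator and Frobenius norms are $\|X\|$ and $\|X\|_F$, and $|X|$ is the entrywise modulus of a matrix. The spectrum $\Sp(X)$ is a multiset. The positive constant $c$ may change from line to line. It does not depend on $n$, nor on the integers called $k$ and $h$.

\section{Detailed results}\label{sec:results}

\subsection{Main result}

\begin{defins}[parameters of $P$]
Let $p\in(0,2]$.
\begin{enumerate}
\item \textbf{Moment matrix and threshold}:
\[
S^{(p)}_{xy}=\EE|A_{xy}|^p=(n/d)^{p-1}|P_{xy}|^p,\qquad \theta_p=\|S^{(p)}\|^{1/p}.
\]
\item \textbf{Hypothesis $(H_p)$}: there are weights $\omega_x\ge1$, depending on $n$, such that
\[
n|P_{xy}|\le\omega_x\omega_y\qquad\text{and}\qquad\lim_{T\to\infty}\sup_n\frac1n\sum_x\omega_x^{2p}\mathbf 1_{\omega_x>T}=0 .
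\]
\end{enumerate}
\end{defins}

If $L$ is bounded, then $(H_p)$ holds for every $p$, with no condition on the rank. If $P$ has bounded norm and rank, it is enough that the numbers $|\sqrt n\varphi_x|^{2p}$, $x\in[n]$, be uniformly integrable for each unit eigenvector $\varphi$ with nonzero eigenvalue.

\begin{defins}[cycles]
Let $\cG$ be the digraph with adjacency matrix $M$, and let $t>0$. Cycles are directed, have distinct vertices and are counted up to rotation. Loops are cycles.
\begin{enumerate}
\item The \textbf{weight} of a cycle $C$ of length $|C|$ is $w(C)=\prod_{e\in C}a_e$. Its \textbf{roots} are the $|C|$ solutions of $\lambda^{|C|}=w(C)$. It is \textbf{$t$-heavy} if $|w(C)|>t^{|C|}$.
\item The \textbf{pruned matrix} $A^\circ$ is obtained from $A$ by deleting the edges of all $t$-heavy cycles of $\cG$.
\item Two multisets of $\mathbb C$ are \textbf{$(t,\varepsilon)$-close} if there is a partial matching between them which covers all their points of modulus at least $t$, and in which matched points are within distance $\varepsilon$.
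\end{enumerate}
\end{defins}

\begin{theorem}[eigenvalues]\label{thm:1}
Let $p\in(0,2]$, assume $(H_p)$, and fix $t>\limsup\theta_p$ and $\varepsilon>0$. Let $\Lambda$ be the multiset formed by the roots of all cycles of $\cG$ and, if $p>1$, by the eigenvalues of $P$.
\begin{enumerate}[1)]
\item Whp, $\Sp(A)$ and $\Lambda$ are $(t,\varepsilon)$-close. Both have $\OP(1)$ points of modulus at least $t$.
\item The $t$-heavy cycles of $\cG$ have total length $\OP(1)$. With probability bounded away from zero, there is none.
\item If $p>1$, then whp the eigenvalues of $P$ of modulus larger than $t$ are within $\varepsilon$ of distinct elements of $\Sp(A^\circ)$, and the other elements have modulus at most $t+\varepsilon$. If $p\le1$, then whp all eigenvalues of $A^\circ$ have modulus at most $t+\varepsilon$.
\end{enumerate}
\end{theorem}

If $t\ge L/d$ no cycle is heavy, so $A^\circ=A$, and the choice $p=2$ gives back the threshold \eqref{eq:old}. By 2), it suffices whp to look for heavy cycles up to any length tending to infinity. The case $p<1$ is a converse statement: there, the eigenvalues of $P$ above $t$ create no outlier.

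\subsection{Eigenvectors}

\begin{theorem}[eigenvectors]\label{thm:2}
Let $p\in(1,2]$, assume $(H_p)$, and fix $t>\limsup\theta_p$ and $\delta>0$. Let $\mu$ be a simple eigenvalue of $P$ with unit eigenvector $\varphi$, at distance at least $\delta$ from the other eigenvalues, and with $|\mu|\ge t+\delta$. Let $\mathcal N$ be the event that all roots of cycles of $\cG$ are at distance at least $\delta$ from $\mu$.

On $\mathcal N$, whp, $A$ has exactly one eigenvalue $\lambda$ within $\delta/2$ of $\mu$, it is real, and it has right and left eigenvectors $\psi,\psi'$ with $\langle\psi,\varphi\rangle=\langle\psi',\varphi\rangle=1$. Moreover, the following holds on $\mathcal N$.
\begin{enumerate}[1)]
\item For every deterministic vector $\chi$ with $|\chi_x|\le c\,\omega_x/\sqrt n$, the quantities
\[
\lambda-\mu,\qquad\langle\psi,\psi'\rangle-1,\qquad\langle\chi,\psi-\varphi\rangle
\]
are $\OP(n^{1/p-1})$.
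\item Let $\hat\psi_x=\max(-T,\min(T,n\psi_x/|\psi|_1))$. If the constant $T$ is large enough, then whp $\langle\hat\psi,\varphi\rangle/|\hat\psi|_2\ge c/\sqrt T$.
\item If $p=2$, and $\tilde\mu,\tilde\varphi,\tilde\psi$ satisfy the same assumptions as $\mu,\varphi,\psi$ (they may be equal), then
\[
\langle\psi,\tilde\psi\rangle=\sum_{s\ge0}\frac{\langle\mathbf 1,Q^s(\varphi\odot\tilde\varphi)\rangle}{(\mu\tilde\mu d)^s}+\oP(1).
\]
\item If $(H_2)$ holds, then $|\psi|_2^2\ge\sum_{s=0}^k\langle\mathbf 1,Q^s(\varphi\odot\varphi)\rangle/(\mu^2d)^s-\oP(1)$ for every fixed $k$.
\end{enumerate}
The same is true of the left eigenvectors. All these statements hold for $A^\circ$ without the restriction to $\mathcal N$.
\end{theorem}

The overlap of $\varphi$ with the unit eigenvector is $1/|\psi|_2$. Hence 3) extends the formulas of \cite{BCN} to all $|\mu|>\theta_2$, and 4) shows that this overlap vanishes when the series diverges. For $p=2$ the error on $\lambda$ is $\OP(n^{-1/2})$, whereas the bound in \cite[Theorem 2.3]{BCN} is never smaller than $n^{-1/16}|\mu|$.

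\subsection{Sharpness}

\begin{theorem}[edge of the bulk]\label{thm:3}
Let $p_\star\in(0,2)$. Suppose that, for all $p$ near $p_\star$, hypothesis $(H_p)$ holds and $\theta_p$ has a limit $\bar\theta(p)>0$. Suppose that $\bar\theta$ is differentiable and has a strict local minimum $\theta_\star$ at $p_\star$. Then the number of eigenvalues of $A$ of modulus larger than $t$ is $\OP(1)$ if $t>\theta_\star$, and tends to infinity in probability if $0<t<\theta_\star$.
\end{theorem}

\section{The rank-one case}\label{sec:rankone}

Let $B_1,B_2,\dots$ be independent copies of a real variable $B$, independent of $M$. Assume $\EE B^2=1$ and $\EE|B|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. Let $P=\varphi\varphi^\top$, where $\varphi$ is the unit vector proportional to $(B_1,\dots,B_n)$. Set
\[
d_\star=\exp\EE[B^2\log B^2],\qquad\Kurt=\EE B^4,\qquad\bar\theta(p)=\big(d^{1-p}\,\EE|B|^{2p}\big)^{1/p}.
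\]

\begin{corol}\label{cor:rank1}
\begin{enumerate}[(i)]
\item If $d>d_\star$, then $A$ has an eigenvalue $1+\oP(1)$. For $t<1$ close enough to $1$, the top eigenvalue of $A^\circ$ is $1+\oP(1)$, the others have modulus at most $t+\oP(1)$, and whp the clipped top eigenvector has an overlap with $\varphi$ bounded away from zero.
\item If $d<d_\star$, then for some $t<1$ the spectral radius of $A^\circ$ is at most $t+\oP(1)$, and $A=A^\circ$ with probability bounded away from zero. If $B$ has no atom, then $1/\operatorname{dist}(1,\Sp(A))=\OP(1)$.
\item If $d>d_\star$ and $\Kurt<\infty$, the squared overlap of $\varphi$ with the unit top eigenvector of $A^\circ$ tends in probability to $(1-\Kurt/d)_+$.
\item If $\Kurt<\infty$, $\PP(B=0)=0$ and $0<\log d<\EE[(B^4/\Kurt)\log(B^4/\Kurt)]$, then the conclusion of Theorem \ref{thm:3} holds with $\theta_\star=\min_{0<p\le 2}\bar\theta(p)<\sqrt{\Kurt/d}$.
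\end{enumerate}
\end{corol}

\begin{proof}
Condition on $(B_x)$ and take $\omega_x=\max(1,\sqrt n|\varphi_x|)$. If $\EE|B|^{2p}<\infty$, then almost surely $(H_p)$ holds and $\theta_p^p=(n/d)^{p-1}|\varphi|_{2p}^{2p}\to\bar\theta(p)^p$. The convex function $\ell(p)=p\log\bar\theta(p)$ satisfies $\ell(1)=0$ and $\ell'(1)=\log(d_\star/d)$. So $\bar\theta(p)<1$ for some $p>1$ if $d>d_\star$, and for some $p<1$ if $d<d_\star$. Theorems \ref{thm:1} and \ref{thm:2} give (i) and the first part of (ii).

For the second part, a root close to $1$ comes from a heavy cycle, whose length is $\OP(1)$. Averaging over $(B_x)$, the expected number of $k$-cycles with a root within $\delta$ of $1$ is asymptotically at most $d^k\,\PP(|(B_1^2\cdots B_k^2)^{1/k}/d-1|\le\delta)$. This tends to $0$ with $\delta$ if $B$ has no atom.

Since $\langle\mathbf 1,Q^s(\varphi\odot\varphi)\rangle=(n|\varphi|_4^4)^s\to\Kurt^s$, parts 3) and 4) of Theorem \ref{thm:2} give (iii). In (iv), the condition on $d$ says that $\ell(0+)>0$ and $2\ell'(2-)>\ell(2)$. As $\ell$ is then strictly convex, $\ell(p)/p$ has a unique minimum on $(0,2]$, and it is interior.
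\end{proof}

The table compares the degree required by \eqref{eq:old}, the Kesten--Stigum value and the true critical degree. Here $\gamma_E$ is Euler's constant.
\begin{center}
\begin{tabular}{l|c|c|c}
law of $B$ & \eqref{eq:old} & $\Kurt$ & $d_\star$\\\hline
uniform on $[0,\sqrt3]$ & $3$ & $1.8$ & $3e^{-2/3}\approx1.540$\\
normal & $\infty$ & $3$ & $e^{2-\gamma_E}/2\approx2.074$\\
Laplace & $\infty$ & $6$ & $e^{3-2\gamma_E}/2\approx3.166$
\end{tabular}
\end{center}
The simulations of \cite{BCN} show a transition at $\Kurt$. They measure the Euclidean overlap, so they agree with (iii).

\begin{remark}
Pruning is needed to get a clean spectrum. The number of loops with weight above $T$ is asymptotically Poisson with mean $d\,\PP(B^2>Td)$. So if $B$ is unbounded, the spectral radius of $A$ exceeds any given constant with probability bounded away from zero.
\end{remark}

\section{Related work}\label{sec:related}

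\subsection{Outliers of sparse matrices}
The theorem of \cite{BCN} was extended to inhomogeneous weighted graphs by Stephan and Massouli\'e \cite{SM}, for the non-backtracking matrix, and by Coste and Stephan \cite{CS}, for digraphs. In both, the threshold is the maximum of a second-moment term and an amplitude term. For diverging degrees, see \cite{CCF,Han,HP}. To our knowledge, no earlier result locates outliers of $A$ below $\theta_2$.

\subsection{The spectral edge}
For weighted digraphs the cavity method predicts the second-moment radius \cite[Section 4.3]{MNR}. This radius was recently proved to be exact for the unweighted Erd\H{o}s--R\'enyi digraph by Coste and Zhu \cite{CZ}, and for the random walk on the directed configuration model by Bordenave and Zhu \cite{BZ}. Theorem \ref{thm:3} covers a regime where it is not exact. Our use of the three circles theorem is close in spirit to the use of very high traces in \cite{BZ}.

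\subsection{Characteristic polynomials}
The idea of proving tightness of $\det(1-zA)$ and then identifying its Taylor coefficients is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}. Coste \cite{Coste} applied it to unweighted sparse digraphs and obtained a product over cycles, of which Section \ref{sec:pf1} uses a weighted form. Hachem and Louvaris \cite{HL} treated variance profiles. These works obtain tightness from second moments. The new step here is Proposition \ref{prop:tight} for $1<p<2$.

\subsection{Branching random walks}
On trees, optimizing over a moment of order $p\in(1,2]$ is classical, see Biggins \cite{Big}. The entropy condition is that of Kahane and Peyri\`ere \cite{KP}, and the interior minimum corresponds to the freezing transition of Derrida and Spohn \cite{DS}. Our contribution is to carry these phenomena over to the spectrum of the finite matrix.

\section{Analytic lemmas and a moment inequality for determinants}\label{sec:det}

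From now on $(H_p)$ is assumed. We write $S=S^{(p)}$, $\theta=\limsup\theta_p$ and $\kappa=\sup_n(\frac1n\sum_x\omega_x^{2p})^{1/p}$.

\subsection{Holomorphic functions}
The norm of a vector-valued holomorphic function is subharmonic, and so is $|f|^p$ for scalar $f$ and $p>0$. For $R<r$, a nonnegative subharmonic function $F$ satisfies
\begin{equation}\label{eq:poisson}
\sup_{|z|\le R}F(z)\le\frac{r+R}{r-R}\int_0^1F(re^{2\pi \mathrm is})\,ds .
\end{equation}
If a vector-valued holomorphic $f$ is $O(z^h)$ at the origin, the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
\sup_{|z|\le R}\|f(z)\|\le(R/r)^h\sup_{|z|\le r}\|f(z)\| .
\end{equation}

\begin{lem}\label{lem:montel}
Fix $0<R<R'$ and $T,t,\varepsilon>0$. There is $c>0$ such that the following holds for all functions $f,g$ holomorphic on $\{|z|<R'\}$, bounded by $T$, with $f(0)=g(0)=1$.
\begin{enumerate}[(a)]
\item If $|z|\le R$ and $z$ is at distance at least $\varepsilon$ from the zeros of $f$, then $|f(z)|\ge c$.
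\item Every subinterval of $[0,R]$ of length $\varepsilon$ contains an $r$ such that $|f|\ge c$ on $\{|z|=r\}$.
\item If $t>1/R$ and $|f-g|\le c$ on $\{|z|\le R\}$, the inverses of the zeros of $f$ and of $g$ are $(t,\varepsilon)$-close.
\end{enumerate}
\end{lem}

\begin{proof}
Take counterexamples with $c\to0$. By Montel's theorem we may assume that $f$ converges locally uniformly to some $f_\infty$ with $f_\infty(0)=1$, and that the points or intervals converge. In (c), $g$ has the same limit. The zeros of $f_\infty$ are isolated and nonzero. By Hurwitz's theorem they are the limits of those of $f$, with multiplicities. This settles (a). For (b) and (c), use a circle free of zeros of $f_\infty$, with radius inside the limiting interval or in $(1/t,R)$ respectively.
\end{proof}

\subsection{Determinants}
Let $p\in(1,2]$. For a vector $v$ and a matrix $G$, define the norms
\[
\nw v^p=\frac1n\sum_x\omega_x^p|v_x|^p,\qquad\nw G^p=\frac1n\sum_{x,y}\omega_x^p\omega_y^p|G_{xy}|^p .
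\]
The identity matrix and the vector $\omega$ have norm at most $\kappa$. With $(e_y)$ the canonical basis,
\begin{equation}\label{eq:norms}
\nw{vu^\top}^p=n\nw u^p\nw v^p,\qquad\nw G^p=\sum_y\omega_y^p\nw{Ge_y}^p,\qquad\frac1n\sum_x\omega_x|v_x|\le\nw v .
\end{equation}

There is a constant $c_p$ such that $|1+b|^p\le1+p\operatorname{Re}b+c_p|b|^p$ for all $b\in\mathbb C$. This is Taylor's formula for $|b|\le1/2$, and it is clear otherwise. Hence $\EE|b+\xi|^p\le|b|^p+c_p\EE|\xi|^p$ for centered $\xi$. By induction on the number of variables, independent centered complex variables $V_e$ satisfy
\begin{equation}\label{eq:vbe}
\EE\Big|\sum_Fb_F\prod_{e\in F}V_e\Big|^p\le\sum_F|b_F|^p\prod_{e\in F}\big(c_p\EE|V_e|^p\big),
\end{equation}
where $F$ runs over the sets of indices. This is a multilinear form of the von Bahr--Esseen inequality \cite{vBE}.

\begin{prop}\label{prop:det}
Let $K\ge1$, and let $G$ be a deterministic matrix with $\nw G\le K$. Let $V$ have independent centered entries with
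\begin{equation}\label{eq:thin}
c_p\EE|V_{xy}|^p\le\frac{\omega_x^p\omega_y^p}{2(2K)^p\,n}.
\end{equation}
Set $D=\det(1-GV)$ and $X=GV\adj(1-GV)G$. Then $\EE|D|^p\le2$ and, for all vectors $u,v$,
\begin{align*}
\EE|u^\top Xv|^p&\le8n\nw{G^\top u}^p\nw{Gv}^p,&\EE\nw X^p&\le8\nw G^{2p},\\
\EE\nw{Xv}^p&\le8\nw G^p\nw{Gv}^p,&\EE\nw{X^\top u}^p&\le8\nw G^p\nw{G^\top u}^p .
\end{align*}
\end{prop}

\begin{proof}
A $k\times n$ matrix $Y$ with rows $Y_1,\dots,Y_k$ satisfies
\begin{equation}\label{eq:hadamard}
\sum_{|I|=k}|\det Y_{[k],I}|^p\le\prod_{i}|Y_i|_p^p .
\end{equation}
For $p=1$, expand the determinants. For $p=2$, use the Cauchy--Binet formula and Hadamard's inequality. The multilinear Riesz--Thorin theorem gives the intermediate cases.

We have $D=\sum_k(-1)^k\sum_{|I|=|I'|=k}\det G_{I',I}\det V_{I,I'}$. Each $\det V_{I,I'}$ is a signed sum of $k!$ monomials, and all these monomials are distinct. Let $\Omega=\operatorname{diag}(\omega)$ and $\eta=1/(2(2K)^p)$. By \eqref{eq:vbe} and \eqref{eq:hadamard},
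\[
\EE|D|^p\le\sum_kk!\Big(\frac\eta n\Big)^k\sum_{|I|=|I'|=k}|\det(\Omega G\Omega)_{I',I}|^p\le\sum_k\big(\eta\nw G^p\big)^k\le2 .
\]
This only used $\nw G\le2K$, so it also applies to $G+vu^\top$ when $\nw{vu^\top}=1$. Now
\[
\det\big(1-(G+vu^\top)V\big)=D-u^\top V\adj(1-GV)v .
\]
By homogeneity, $\EE|u^\top V\adj(1-GV)v|^p\le8\nw{vu^\top}^p$ for all $u,v$. Replacing $u,v$ by $G^\top u,Gv$ gives the first bound on $X$. For the others, take $u=\omega_xe_x$, or $v=\omega_ye_y$, or both, and sum using \eqref{eq:norms}.
\end{proof}

\section{Cycles and trees}\label{sec:trees}

\subsection{Short cycles}
Here $p\in(0,2]$. Two distinct cycles with a common vertex form a graph with more edges than vertices. Hence, for fixed $h$,
\begin{equation}\label{eq:disjoint}
\EE\,\#\{\text{pairs of distinct intersecting cycles of $\cG$ of length at most }h\}=O(1/n).
\end{equation}
Since $S_{xy}\le d^{1-p}\omega_x^p\omega_y^p/n$, both $\tr S$ and $\|S\|_F$ are bounded. Also $\tr S^k\le\|S\|_F^2\|S\|^{k-2}$ for $k\ge2$. So for $s>\theta$ there is $\beta<1$ such that, for large $n$ and all $k$,
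\begin{equation}\label{eq:cycles}
\EE\sum_{C\subset\cG,\,|C|=k}|w(C)|^p\le\frac{\tr S^k}{k}\le c\,\beta^ks^{pk}.
\end{equation}
Hypothesis $(H_p)$ implies $\max_x\omega_x^{2p}=o(n)$. The closed walks with a repeated vertex contribute $O(\max_x\omega_x^{2p}/n)$ to $\tr S^k$. If $p\ge1$, they contribute $O(\max_x\omega_x^2/n)$ to $\tr P^k$. Thus, for fixed $k$,
\begin{equation}\label{eq:traces}
\EE\sum_{C\subset\cG,\,|C|=k}|w(C)|^p=\frac{\tr S^k}k+o(1),\qquad\EE\sum_{C\subset\cG,\,|C|=k}w(C)=\frac{\tr P^k}k+o(1),
\end{equation}
the second estimate requiring $p\ge1$.

\subsection{A law of large numbers}
Let $p\in(1,2]$ and fix a depth $h$. We consider rooted trees of depth at most $h$ whose vertices have types in $[n]$. For a vertex $v$ at depth $|v|=k$, let $v_0,\dots,v_k$ be the types on the path from the root to $v$. Set
\[
w(v)=\prod_{i=1}^ka_{v_{i-1}v_i},\qquad Y=\sum_v\prod_{i=0}^{|v|}\omega_{v_i}^2 .
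\]
Let $\cW_x$ be the tree of directed walks of length at most $h$ from $x$ in $\cG$, a walk having its endpoint as type. Let $\cT_x$ be the first $h$ generations of the branching process with root of type $x$ in which each vertex has, independently for each $y\in[n]$, one child of type $y$ with probability $d/n$. For a function $f$ on trees, set $\Eb f=\frac1n\sum_x\EE f(\cT_x)$. Call $x$ \emph{bad} if two vertices of $\cW_x$ have the same type.

\begin{lem}\label{lem:lln}
The variable $Y^p$ is uniformly integrable under $\Eb$, and $\sum_{x\text{ bad}}Y(\cW_x)^p=\OP(1)$. If $f$, which may depend on $n$, satisfies $|f|=O(Y^p)$ uniformly, then
\[
\frac1n\sum_xf(\cW_x)=\Eb f+\oP(1).
\]
\end{lem}

\begin{proof}
Let $N_k$ be the size of generation $k$. Its moments are bounded, and its mean is at most $(1+d)^k$ given that a prescribed line of descent is present. A sum of $N_k$ nonnegative terms has $p$-th power at most $N_k$ times the sum of their $p$-th powers. So, for nonnegative $g_0,\dots,g_k$,
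\[
\Eb\Big(\sum_{|v|=k}\prod_{i=0}^kg_i(v_i)\Big)^p\le(d+d^2)^k\prod_{i=0}^k\Big(\frac1n\sum_xg_i(x)^p\Big).
\]
Take one $g_i$ equal to $\omega^2\mathbf 1_{\omega>T}$ and the others equal to $\omega^2$. It follows that $Y$ is at most $T^{2h+2}\sum_kN_k$ plus a term whose $L^p$ norm tends to $0$ as $T\to\infty$, uniformly in $n$. This gives the uniform integrability.

Let $\mathcal B$ be the set of vertices reachable from a bad vertex in at most $h$ steps. Each of them lies in a connected subgraph with at most $3h$ edges and at least as many edges as vertices. Hence $\EE|\mathcal B|=O(1)$, and by symmetry $\PP(y\in\mathcal B)=O(1/n)$ for all $y$. So $\Sigma=\sum_{y\in\mathcal B}\omega_y^2$ is $\OP(1)$. Since $\sum_{x\text{ bad}}Y(\cW_x)\le\sum_{k\le h}\Sigma^{k+1}$, the second claim follows.

If $\tau$ is a tree with distinct types, then $\PP(\cW_x=\tau)=\PP(\cT_x=\tau)$. Let $f^T$ be $f$ truncated at $\pm T$. The mean of $\frac1n\sum_xf^T(\cW_x)$ is therefore $\Eb f^T+O(T/n)$. Resampling $M_{yy'}$ changes it with probability at most $2d/n$, and this affects $\cW_x$ only if $y$ is reachable from $x$ in fewer than $h$ steps. The number of such $x$ does not depend on row $y$ and has a bounded second moment. By the Efron--Stein inequality, the variance of $\frac1n\sum_xf^T(\cW_x)$ is $O(T^2/n)$. Finally, in $\frac1n\sum_x|f-f^T|(\cW_x)$, the bad vertices contribute $\OP(1/n)$. The others contribute at most $\Eb|f-f^T|$ in mean, which tends to $0$ as $T\to\infty$, uniformly in $n$.
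\end{proof}

\begin{lem}\label{lem:powers}
For fixed $k$, we have $\nw{(|A|+|P|)^k}\le\kappa\theta_p^k+\oP(1)$.
\end{lem}

\begin{proof}
Let $f=\sum_{|v|=k}(\omega_{v_0}|w(v)|\omega_{v_k})^p\le d^{-kp}Y^p$. If $x$ is not bad, then $\sum_y(\omega_x(|A|^k)_{xy}\omega_y)^p=f(\cW_x)$. By Lemma \ref{lem:lln},
\[
\nw{|A|^k}^p=\frac1n\sum_{x,y}\omega_x^p(S^k)_{xy}\omega_y^p+\oP(1)\le\kappa^p\theta_p^{pk}+\oP(1).
\]
Since $|P|\le\omega\omega^\top/n$, every other word $|A|^{k_0}|P||A|^{k_1}\cdots|P||A|^{k_m}$ is entrywise at most
\[
\frac1n\big(|A|^{k_0}\omega\big)\big(|A^\top|^{k_m}\omega\big)^\top\prod_{0<i<m}\frac{\langle\omega,|A|^{k_i}\omega\rangle}n .
\]
Lemma \ref{lem:lln} gives $\nw{|A|^l\omega}=\OP(1)$ for each $l$, and $A^\top$ has the law of $A$. By \eqref{eq:norms}, this word has norm $\OP(n^{1/p-1})=\oP(1)$.
\end{proof}

\section{Tightness of the determinant and of the adjugate}\label{sec:tight}

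Let $q(z)=\det(1-zA)$ and $J(z)=\adj(1-zA)$. Let $q_0$ and $J_0$ be the same polynomials for $P$.

\begin{prop}\label{prop:tight}
Let $p\in(0,2]$ and $R\theta<1$. With suprema taken over $|z|\le R$,
\begin{equation}\label{eq:t1}
\sup|q|=\OP(1),\qquad\frac1n\sum_{x,y}\omega_x^p\omega_y^p\sup|J_{xy}|^p=\OP(1).
\end{equation}
If $p>1$, and $u,v$ are deterministic vectors with $\nw u+\nw v=O(1)$, then
\begin{equation}\label{eq:t2}
\sup\nw{Jv}=\OP(1),\qquad\sup|u^\top(q_0J-qJ_0)v|=\OP(n^{1/p}).
\end{equation}
\end{prop}

\subsection{Proof for $p\le1$}
Expanding the determinant gives
\begin{equation}\label{eq:expansion}
q(z)=\sum_F\prod_{C\in F}\big(-z^{|C|}w(C)\big),
\end{equation}
where $F$ runs over the families of vertex-disjoint cycles of $\cG$. The entry $J_{xy}$ has the same expansion, with in addition a self-avoiding path from $x$ to $y$, disjoint from $F$, whose edges carry the factors $za_e$. By subadditivity of $|\cdot|^p$ and independence,
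\[
\EE|q(z)|^p\le\Xi:=\exp\sum_{k\ge1}|z|^{pk}\frac{\tr S^k}k,\qquad\EE|J_{xy}(z)|^p\le\Xi\sum_{k\ge0}|z|^{pk}(S^k)_{xy}.
\]
We conclude from \eqref{eq:cycles}, the bound $\frac1n\sum_{x,y}\omega_x^p(S^k)_{xy}\omega_y^p\le\kappa^p\theta_p^{pk}$, and \eqref{eq:poisson} on a slightly larger circle.\qed

\subsection{Proof for $p>1$}
Fix $R_0$ with $R_0\theta<1$. It suffices to treat all $R<R_0$. Set
\[
K=2+\frac\kappa{1-R_0\theta},
\]
and fix an integer $N\ge8c_p(2KR_0)^pd^{1-p}$. Neither depends on $n$.

\medskip\noindent\emph{Step 1: revealing the mask in $N$ rounds.}
Let $U_{xy}$ be independent and uniform on $[0,1]$. For $0\le j\le N$, let $M_j$ have entries $\mathbf 1\{U_{xy}\le jd/(Nn)\}$, and take $M=M_N$. Set $\cF_j=\sigma(M_0,\dots,M_j)$ and $A_j=\EE[A\mid\cF_j]$. Then $A_0=P$ and $A_N=A$. The entry $(A_j)_{xy}$ equals $a_{xy}$ if $(M_j)_{xy}=1$. Otherwise it equals $a_{xy}$ times a number in $[0,d/n]$. Hence
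\begin{equation}\label{eq:dom}
|A_j|\le|A|+|P| .
\end{equation}
Given $\cF_j$, the entries of $A_{j+1}-A_j$ are independent. Each is a centered Bernoulli variable of parameter at most $2d/(Nn)$ (for $n\ge 2d$), times a factor of modulus at most $|a_{xy}|$. Its $p$-th absolute moment is thus at most $4d^{1-p}\omega_x^p\omega_y^p/(Nn)$. So $V=z(A_{j+1}-A_j)$ satisfies \eqref{eq:thin} conditionally on $\cF_j$, for all $|z|\le R_0$.

Let $q_j=\det(1-zA_j)$, $J_j=\adj(1-zA_j)$ and $G_j=J_j/q_j=(1-zA_j)^{-1}$. Consider the subharmonic function
\[
F_j=|q_j|+\nw{J_j}+\nw{J_jv}+\nw{J_j^\top u}+n^{-1/p}|u^\top(q_0J_j-q_jJ_0)v| .
\]
We prove by induction on $j$ that
\begin{equation}\label{eq:claim}
\sup_{|z|\le R}F_j(z)=\OP(1)\quad\text{for every }R<R_0 .
\end{equation}
For $j=N$ this is the proposition, once \eqref{eq:poisson} has been applied to each $|J_{xy}|^p$.

\medskip\noindent\emph{Step 2: the case $j=0$.}
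Both $|\tr P|$ and $\|P\|_F$ are at most $\frac1n\sum\omega_x^2\le\kappa$. From $|1-b|^2\le\exp(-2\operatorname{Re}b+|b|^2)$ we get $|q_0(z)|\le\exp(\kappa|z|+\kappa^2|z|^2/2)$. At most $\kappa^2R_0^2$ eigenvalues of $P$ have modulus $1/R_0$ or more. So there is $r\in(R,R_0)$ such that $\|G_0(z)\|\le c$ for $|z|=r$. On this circle, the identity $G_0=1+zP+z^2PG_0P$ and the bound $|Pe_y|_2\le\omega_y\sqrt{\kappa/n}$ give $|(G_0-1)_{xy}|\le c\,\omega_x\omega_y/n$. By \eqref{eq:norms}, $F_0\le c$ on the circle, and therefore inside it.

\medskip\noindent\emph{Step 3: from tightness to the constant $K$.}
Assume \eqref{eq:claim} for some $j<N$. Fix $R<R_1<R_2<R_3<R_0$. Let $r$ be the smallest point of $[R_1,R_2]$ that maximizes $\min_{|z|=r}|q_j(z)|$. It is $\cF_j$-measurable. By \eqref{eq:claim} and Lemma \ref{lem:montel}(b),
\[
\Xi=\sup_{|z|\le R_3}F_j(z)\Big/\min_{|z|=r}|q_j(z)|=\OP(1).
\]
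Fix $h$ and let $T_h=\sum_{k<h}z^kA_j^k$. By \eqref{eq:dom} and Lemma \ref{lem:powers}, whp $\nw{T_h}\le K-1$ for all $|z|\le R_0$. The polynomial $J_j-q_jT_h$ is $O(z^h)$ at the origin. So \eqref{eq:schwarz} shows that, whp,
\[
\max_{|z|=r}\nw{G_j(z)}\le K-1+(R_2/R_3)^hK\,\Xi .
\]
Neither the left-hand side nor $\Xi$ depends on $h$. Let $n\to\infty$ and then $h\to\infty$. We find that the $\cF_j$-measurable event
\[
\mathcal E_j=\Big\{\max_{|z|=r}\nw{G_j(z)}\le K\Big\}
\]
holds whp.

\medskip\noindent\emph{Step 4: the next round.}
Condition on $\cF_j$, assume $\mathcal E_j$, and let $|z|=r$. Apply Proposition \ref{prop:det} to $G=G_j(z)$ and $V=z(A_{j+1}-A_j)$. Since $1-zA_{j+1}=(1-zA_j)(1-GV)$ and $(1-GV)^{-1}G=G+GV(1-GV)^{-1}G$, we have
\[
q_{j+1}=Dq_j,\qquad J_{j+1}=DJ_j+q_jX,\qquad q_0J_{j+1}-q_{j+1}J_0=D(q_0J_j-q_jJ_0)+q_0q_jX .
\]
These identities are polynomial in $V$, so they also hold when $D=0$. The bounds of Proposition \ref{prop:det} give
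\[
\EE[F_{j+1}(z)\mid\cF_j]\le2F_j(z)+c\,\frac{F_j(z)^2}{|q_j(z)|}\le(2+c\,\Xi)\sup_{|z|\le R_3}F_j .
\]
The right-hand side is $\OP(1)$. By Markov's inequality given $\cF_j$, the average of $F_{j+1}$ on the circle $|z|=r$ is $\OP(1)$. Since $r\ge R_1>R$, inequality \eqref{eq:poisson} yields \eqref{eq:claim} for $j+1$.\qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

\subsection{The spectrum of $A$}
Fix $\theta<s<t$ and $1/t<R<R'<1/s$. In this subsection, \emph{heavy} means $s$-heavy, the other cycles are \emph{light}, and sums and products run over cycles of $\cG$. By \eqref{eq:cycles}, the variable
\[
W=\sum_C|C|\,|w(C)|^ps^{-p|C|}
\]
has bounded mean. It bounds the total length of the heavy cycles. Suppose first that $p>1$. For an integer $h$ and $|z|\le R'$, define
\[
b(z)=q_0(z)\prod_{C\text{ heavy}}\big(1-z^{|C|}w(C)\big),\qquad g_h(z)=\sum_{\substack{C\text{ light}\\|C|\le h}}\log\big(1-z^{|C|}w(C)\big)+\sum_{k=1}^hz^k\frac{\tr P^k}k .
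\]
The logarithms are well defined, because $|z^{|C|}w(C)|\le R's<1$ for light $C$. On $\{|z|\le R'\}$ we have $|b|\le c\,e^{W}=\OP(1)$. The zeros of $b$ in this disc are the inverses of the points of $\Lambda$ of modulus at least $1/R'$.

We claim that
\begin{equation}\label{eq:gh}
\limsup_n\EE\sup_{|z|\le R'}|g_h(z)|\le c,
\end{equation}
with $c$ independent of $h$. We have $|\log(1-y)+y|\le c|y|^p$ for $|y|\le R's$. Therefore
\[
\sup_{|z|\le R'}|g_h|\le cW+\sum_{k=1}^h(R's)^k|Y_k|,\qquad Y_k=s^{-k}\Big(\sum_{C\text{ light},\,|C|=k}w(C)-\frac{\tr P^k}k\Big).
\]
For a heavy $k$-cycle, $|w(C)/s^k|\le|w(C)/s^k|^p$. So \eqref{eq:traces} gives $|\EE Y_k|\le\EE W+o(1)$. For a light one, $|w(C)/s^k|^2\le|w(C)/s^k|^p\le1$. Disjoint cycles appear independently, so \eqref{eq:disjoint} gives $\operatorname{Var}Y_k\le\EE W+o(1)$. This proves \eqref{eq:gh}.

If $p\le1$, omit the factor $q_0$ from $b$ and the traces from $g_h$. Then $|b|\le e^{cW}$, and \eqref{eq:gh} follows from $|\log(1-y)|\le c|y|^p$.

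In both cases, whp the cycles of length at most $h$ are disjoint. By \eqref{eq:expansion}, $q$ then agrees with $\prod_{|C|\le h}(1-z^{|C|}w(C))$ up to $O(z^{h+1})$. Also $q_0\exp(\sum_{k\le h}z^k\tr P^k/k)=1+O(z^{h+1})$. Hence
\[
qe^{-g_h}-b=O(z^{h+1})\quad\text{at the origin.}
\]
Let $\eta>0$. By \eqref{eq:t1} and \eqref{eq:gh}, there is $T$ independent of $h$ with the following property. For large $n$, with probability at least $1-\eta$, both $qe^{-g_h}$ and $b$ are bounded by $T$ on $\{|z|\le R'\}$. By \eqref{eq:schwarz}, they then differ by at most $2T(R/R')^h$ on $\{|z|\le R\}$. For $h$ large, Lemma \ref{lem:montel}(c) shows that $\Sp(A)$ and $\Lambda$ are $(t,\varepsilon)$-close. Finally, $\Lambda$ has at most $W+\kappa^2/s^2$ points of modulus larger than $s$. Taking $\varepsilon<t-s$ completes the proof of 1).

\subsection{Pruning}
The $t$-heavy cycles have total length at most $W$. By the Harris inequality, the probability that there is none is at least $\prod_C(1-(d/n)^{|C|})\ge e^{-2\EE W}$, where the product runs over the $t$-heavy cycles of the complete digraph. This proves 2).

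Let $M^\circ$ be the mask of $A^\circ$, and let $\cA$ be any set of masks. If $F$ is a set of $k$ edges and $n\ge2d$, then
\[
\PP(F\subset M,\ M\setminus F\in\cA)\le(2d/n)^k\,\PP(M\in\cA).
\]
At most $n^k$ such sets are unions of vertex-disjoint cycles. By \eqref{eq:disjoint}, for every fixed $m$,
\[
\PP(M^\circ\in\cA)\le\PP(W>m)+o(1)+\PP(M\in\cA)\sum_{k=0}^m(2d)^k .
\]
Thus $M^\circ$ is \emph{contiguous} to $M$: every property that holds whp for $M$ holds whp for $M^\circ$. The same is then true of $\OP$ and $\oP$ estimates. Since $M^\circ$ has no $t$-heavy cycle, 3) follows from 1).\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

By contiguity and transposition, it suffices to treat the right eigenvectors of $A$. Set $\phi=\sqrt n\varphi$. From $\mu\phi=P\phi$ and the Cauchy--Schwarz inequality, $|\phi_x|\le\sqrt\kappa\,\omega_x/t$. We work on $\mathcal N$.

\subsection{The spectral projector}
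Apply Theorem \ref{thm:1} with $\varepsilon<\delta/4$. Whp, $A$ has exactly one eigenvalue $\lambda$ within $3\delta/4$ of $\mu$, and $|\lambda-\mu|<\delta/4$. It is real because $A$ is real. Let $\Gamma$ be the circle of center $\mu$ and radius $\delta/2$. On it, $t\le|\zeta|\le\kappa+\delta$. By \eqref{eq:t1} and Lemma \ref{lem:montel}(a),
\begin{equation}\label{eq:lower}
\max_{\zeta\in\Gamma}\big(|q(1/\zeta)|^{-1}+|q_0(1/\zeta)|^{-1}\big)=\OP(1).
\end{equation}
With $z=1/\zeta$ we have $(\zeta-A)^{-1}=zJ(z)/q(z)$. So \eqref{eq:t2}, with $u=\sqrt n\chi$ and $v=\phi$, gives uniformly on $\Gamma$
\[
\langle\chi,(\zeta-A)^{-1}\varphi\rangle=\frac{\langle\chi,\varphi\rangle}{\zeta-\mu}+\OP(n^{1/p-1}).
\]
Let $\Pi$ be the spectral projector of $A$ at $\lambda$, which has rank one. Integrate over $\Gamma$, first against $1$ and then against $\zeta-\mu$ with $\chi=\varphi$. We get
\[
\langle\chi,\Pi\varphi\rangle=\langle\chi,\varphi\rangle+\OP(n^{1/p-1}),\qquad(\lambda-\mu)\langle\varphi,\Pi\varphi\rangle=\OP(n^{1/p-1}).
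\]
In particular $\alpha=\langle\varphi,\Pi\varphi\rangle=1+\OP(n^{1/p-1})$. We have $\psi=\Pi\varphi/\alpha$, $\psi'=\Pi^\top\varphi/\alpha$ and $\langle\psi,\psi'\rangle=1/\alpha$. This proves 1).

\subsection{Approximation by a martingale}
We use the tree martingale of \cite{BCN}, namely $Z_k=\mu^{-k}\sum_{|v|=k}w(v)\phi_{v_k}$. On $\cW_x$ it equals $\mu^{-k}(A^k\phi)_x$. On $\cT_x$,
\begin{equation}\label{eq:incr}
\mu^k(Z_k-Z_{k-1})=\sum_{|v|=k-1}w(v)\sum_ya_{v_{k-1}y}\,\phi_y\,(\xi_{vy}-d/n),
\end{equation}
where $\xi_{vy}$ indicates that $v$ has a child of type $y$. By \eqref{eq:vbe}, applied given the first $k-1$ generations, the $p$-th absolute moment of \eqref{eq:incr} is at most $c\sum_y(S^k)_{xy}\omega_y^p$. Let $\Delta_0=\phi$ and $\Delta_k=A^k\phi-\mu A^{k-1}\phi$. Since $\omega_x|Z_k|=O(Y)$ on a tree with root type $x$, Lemma \ref{lem:lln} gives
\begin{equation}\label{eq:delta}
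\nw{\Delta_k}\le c\,\theta_p^k+\oP(1).
\end{equation}
Let $E_h(z)=\sum_{k\le h}z^k\Delta_k$, so that $E_h(1/\mu)=\mu^{-h}A^h\phi$. Fix $R>1/t$ with $R\theta<1$. By \eqref{eq:delta}, whp $\nw{E_h}\le c$ on $\{|z|\le R\}$. The polynomial $(1-z\mu)J\phi-qE_h$ is $O(z^h)$ at the origin. By \eqref{eq:schwarz}, Proposition \ref{prop:tight} and \eqref{eq:lower}, whp
\[
\max_{\zeta\in\Gamma}\nw{(\zeta-\mu)(\zeta-A)^{-1}\phi-E_h(1/\zeta)}\le(Rt)^{-h}\,\Xi,
\]
where $\Xi=\OP(1)$ does not depend on $h$. Divide by $\zeta-\mu$ and integrate over $\Gamma$. The same bound follows for $\nw{\Pi\phi-E_h(1/\mu)}$. Hence $\Psi=\sqrt n\psi$ satisfies $\nw\Psi\le c$ whp on $\mathcal N$, and for all $\varepsilon>0$,
\begin{equation}\label{eq:power}
\lim_{h\to\infty}\limsup_n\PP\big(\mathcal N,\ \nw{\Psi-\mu^{-h}A^h\phi}>\varepsilon\big)=0 .
\end{equation}

\subsection{Overlaps}
Let $m=|\Psi|_1/n\le\nw\Psi\le c$. The vectors $\Psi$ and $m\hat\psi$ differ in at most $n/T$ coordinates, and by at most $|\Psi_x|$ in each. By H\"older's inequality,
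\[
\tfrac1n|\langle\Psi-m\hat\psi,\phi\rangle|\le c\,\nw\Psi\,T^{1/p-1}\le\tfrac12
\]
for $T$ large. Since $\langle\Psi,\phi\rangle=n$, we get $\langle\hat\psi,\phi\rangle\ge n/(2m)$. As $|\hat\psi|_2^2\le Tn$, this proves 2).

If $p=2$, then $S=Q/d$ and $|v|_2^2/n\le\nw v^2$. By \eqref{eq:incr} and the orthogonality of martingale increments,
\begin{equation}\label{eq:cov}
\Eb[Z_h\tilde Z_h]=\sum_{s=0}^h\frac{\langle\mathbf 1,Q^s(\varphi\odot\tilde\varphi)\rangle}{(\mu\tilde\mu d)^s}+o(1).
\end{equation}
The term of index $s$ has modulus at most $c(\theta_2/t)^{2s}$, because $|\varphi\odot\tilde\varphi|_2\le c/\sqrt n$. Now 3) follows from Lemma \ref{lem:lln} and \eqref{eq:power}.

For 4), use the weights $\omega$ of $(H_2)$, so that \eqref{eq:cov} remains valid for fixed $h$. Let $H_T(y)=y^2$ for $|y|\le T$, and $H_T(y)=2T|y|-T^2$ otherwise. This function is convex, Lipschitz and at most $y^2$. By Jensen's inequality, $\Eb H_T(Z_h)\ge\Eb H_T(Z_k)$ for $h\ge k$. So Lemma \ref{lem:lln} and \eqref{eq:power} give
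\[
|\psi|_2^2\ge\frac1n\sum_xH_T(\Psi_x)\ge\Eb H_T(Z_k)-\oP(1).
\]
By Lemma \ref{lem:lln} with exponent $2$, the variable $Z_k^2$ is uniformly integrable. Let $T\to\infty$ and use \eqref{eq:cov}.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:pf3}

The case $t>\theta_\star$ is Theorem \ref{thm:1} with $p=p_\star$. For $t<\theta_\star$, we plant cycles whose roots have modulus close to $\theta_\star$. Such cycles are so numerous that this barely changes the law of $M$. We then show that planting them must create eigenvalues.

\subsection{Cycles at the edge}
Fix $\eta>0$ with $e^{12\eta}t<\theta_\star$. Let $\mathcal C_k$ be the set of $k$-cycles of the complete digraph such that $|\frac1k\log|w(C)|-\log\theta_\star|\le\eta$. The expected number of them in $\cG$ is $\nu_k=|\mathcal C_k|(d/n)^k$.

\begin{lem}\label{lem:many}
As $k\to\infty$ along even integers, $\liminf_n\nu_k\to\infty$.
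\end{lem}

\begin{proof}
Let $\ell(p)=p\log\bar\theta(p)$ and $\Phi_k(p)=\EE\sum_{C\subset\cG,|C|=k}|w(C)|^p$. For even $k$, we have $\|S\|^k\le\tr S^k\le\|S\|_F^2\|S\|^{k-2}$. By \eqref{eq:traces}, for $p$ near $p_\star$ and $n$ large,
\[
e^{k\ell(p)}/(2k)\le\Phi_k(p)\le c\,e^{k\ell(p)},
\]
where $c$ depends on $p$. By H\"older's inequality $\ell$ is convex. It is therefore continuously differentiable, and $\ell'(p_\star)=\log\theta_\star$. Choose $p<p_\star$ close enough to $p_\star$ that $0\le\log\theta_\star-\ell'(p)\le\eta/2$ and $\bar\theta(p)>\theta_\star$. Then $g=\ell(p)-p\ell'(p)$ is positive.

Let $\eta'=\min(\eta/2,g/(2p))$. For $s>0$, the cycles with $\pm(\frac1k\log|w(C)|-\ell'(p))>\eta'$ contribute at most $\Phi_k(p\pm s)e^{\mp ks\ell'(p)-ks\eta'}$ to $\Phi_k(p)$. For $s$ small, this is exponentially smaller than $e^{k\ell(p)}$. So for large $k$ the remaining cycles contribute at least $e^{k\ell(p)}/(4k)$. They belong to $\mathcal C_k$ and satisfy $|w(C)|^p\le e^{kp(\ell'(p)+\eta')}$. Hence $\nu_k\ge e^{kg/2}/(4k)$.
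\end{proof}

\subsection{Planting one cycle}
From now on $p=p_\star$.

\begin{lem}\label{lem:plant}
Fix $k$ with $\liminf_n\nu_k>0$. Let $C$ be uniform in $\mathcal C_k$ and independent of $M$. Let $q^+$ be the polynomial $q$ of the mask $M\cup C$. If $R\theta_\star<1$, then
\[
\sup_{|z|\le R}\big|q^+(z)-(1-z^kw(C))\,q(z)\big|=\OP(n^{-1/2}).
\]
\end{lem}

\begin{proof}
Fix $R<R'<1/\theta_\star$ and let $\hat J_{xy}=\sup_{|z|\le R'}|J_{xy}|$. Let $x,y$ be independent uniform vertices, independent of $M$. Then $\omega_x=\OP(1)$. By \eqref{eq:t1} and Markov's inequality given $M$,
\[
\hat J_{xy}=\OP(n^{-1/p}),\qquad\sum_{x'}\omega_{x'}^p\hat J_{x'x}^p=\OP(1).
\]
Column $x$ of $J$ consists of the cofactors of row $x$, so it does not depend on row $x$ of $M$. Conditioning on $x$ and on the other rows gives $\sum_{x'}M_{xx'}\omega_{x'}^p\hat J_{x'x}^p=\OP(1/n)$. Row $x$ has $\OP(1)$ nonzero entries, and $(1-zA)J=q$. Hence, uniformly for $|z|\le R'$,
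\[
J_{xx}-q=z\sum_{x'}A_{xx'}J_{x'x}=\OP(n^{-1/p}).
\]
Listed from a uniform starting point, the vertices of $C$ have a law bounded by a constant times the uniform law on $[n]^k$. So these estimates apply to the vertex set $I$ of $C$. Let $V$ be the $I\times I$ matrix with entries $a_e$ on the edges of $C$ and zero elsewhere. Its entries are $\OP(1)$. Whp no edge of $C$ is in $\cG$, and then
\[
q^{k-1}q^+=\det(q-zJ_{I,I}V)=q^k\det(1-zV)+\OP(n^{-1/p}),
\]
uniformly for $|z|\le R'$. Here $\det(1-zV)=1-z^kw(C)$. Divide by $q^{k-1}$ on a circle of radius in $(R,R')$ given by Lemma \ref{lem:montel}(b), and apply the maximum principle.
\end{proof}

\subsection{Conclusion}
Fix integers $N_0$ and $m\geq 1$. Let $\cA$ be the set of masks for which $A$ has at most $N_0$ eigenvalues of modulus larger than $t$. We must show that $\PP(M\in\cA)\to0$. By Lemma \ref{lem:many}, we can fix $k>N_0$ with $\nu_k\ge m^4$ for large $n$. Let $C_1,\dots,C_m$ be uniform in $\mathcal C_k$, independent of each other and of $M$. For $0\le i\le m$, let $M^{(i)}=M\cup C_1\cup\dots\cup C_i$, and let $q^{(i)}$ be its polynomial.

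The law of $M^{(1)}$ has density $X/\nu_k$ with respect to that of $M$, where $X$ counts the cycles of $\mathcal C_k$ that are present. By \eqref{eq:disjoint}, $\operatorname{Var}X\le\nu_k+o(1)$. So $M^{(1)}$ is contiguous to $M$, and their laws are within $m^{-2}$ in total variation. Each $M^{(i+1)}$ is obtained from $M^{(i)}$ by the same Markov kernel. By induction, every $M^{(i)}$ is contiguous to $M$, and within $1/m$ of it in total variation. We will prove that
\begin{equation}\label{eq:pair}
\PP\big(M^{(i)}\in\cA,\ M^{(j)}\in\cA\big)\to0\qquad(0\le i<j\le m).
\end{equation}
This gives $\sum_i\PP(M^{(i)}\in\cA)\le1+o(1)$, hence $\PP(M\in\cA)\le2/m+o(1)$. Since $m$ is arbitrary, the theorem follows.

To prove \eqref{eq:pair}, write $f=q^{(i)}$, $g=q^{(j)}$ and $b=\prod_{i<l\le j}(1-z^kw(C_l))$. Set $r_s=e^{s\eta}/\theta_\star$, so that $r_{12}<1/t$. The polynomial $b$ has bounded coefficients and degree at least $k$, and all its zeros lie in $\{|z|\le r_1\}$. By contiguity and Lemma \ref{lem:plant},
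\begin{equation}\label{eq:gbf}
g=bf+\OP(n^{-1/2})
\end{equation}
uniformly on each disc $\{|z|\le R\}$ with $R<r_0$. By Cauchy's formula, the same holds for the derivatives.

Assume the event in \eqref{eq:pair}. Let $\sigma$ be the monic polynomial whose roots are the zeros of $f$ and $g$ in $\{|z|<1/t\}$. Its degree is at most $2N_0$. The function
\[
H=\sigma b\,\Big(\frac{g'}g-\frac{f'}f-\frac{b'}b\Big)
\]
is holomorphic on $\{|z|<1/t\}$. We bound it on two circles.

First, $f'/f$ and $g'/g$ are sums of $n$ terms $-\lambda/(1-\lambda z)$, one for each eigenvalue. On $|z|=r_{12}$, the terms with $|\lambda|\le t$ are bounded, and the others are bounded after multiplication by $\sigma$. So $H=O(n)$ there.

Second, Lemma \ref{lem:montel}(b) provides a circle with radius in $[r_{-1},r_{-1/2}]$ on which $1/|bf|=\OP(1)$. By \eqref{eq:gbf}, $H=\OP(n^{-1/2})$ on that circle, hence also on $|z|=r_{-1}$.

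Hadamard's three circles theorem now gives
\[
\sup_{|z|\le r_3}|H|=\OP\big((n^{-1/2})^{9/13}\,n^{4/13}\big)=\OP(n^{-1/26}).
\]
Choose a circle with radius in $[r_2,r_3]$ whose distance to the roots of $\sigma$ is bounded below. On it $|\sigma b|$ is bounded below, so $g'/g-f'/f-b'/b=\oP(1)$. By the argument principle, except with probability $o(1)$, the polynomial $g$ has as many zeros as $bf$ inside this circle. That number is at least $k>N_0$, which contradicts $M^{(j)}\in\cA$. This proves \eqref{eq:pair}.\qed

\section{Some remaining questions}

Theorem \ref{thm:3} does not cover the case where $\theta_p$ is smallest at $p=2$. We expect the edge to be $\theta_2$ in that case, under an irreducibility assumption, as proved in \cite{CZ} for constant weights. We have not treated the non-backtracking matrix, whose entries are not independent. Finally, our thresholds concern the spectrum of $A$. They are not information-theoretic limits, and estimators that transform the observed entries may succeed at smaller $d$.

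\end{document}
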